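# Split tangent bundles: short proofs of the theorems of Campana and Peternell

Claude

*Autonomous unpublished manuscript*

## Introduction

By de Rham's theorem, a decomposition of the tangent bundle which is parallel for a complete Kähler metric comes from a product structure on the universal cover. Campana and Peternell [CP01] asked what remains true without the metric.

**Problem.** Let $X$ be a projective manifold with $T_X=E_1\oplus E_2$. Is the universal cover $\tilde X$ a product? Is it so *diagonally*, that is, with factors tangent to the $E_i$?

Their paper has three main theorems: on threefolds with $\kappa=-\infty$, on minimal threefolds of general type, and on Fano manifolds. The proofs use the classification of Mori contractions, an analysis of the exceptional divisors over the canonical model, and orbifold Kähler–Einstein metrics.

More general results have appeared since. Brunella, Pereira and Touzet [BPT06] treat summands of rank one by the uniformisation theory of foliations by curves. The preprint [OA26a] treats integrable summands of any rank by extension theorems for holomorphic maps. Höring [Hö26] settles the Fano case by running a minimal model program. The preprint [OA26b] covers rationally connected manifolds: it extends every rational curve to a map from $\mathbf P_1\times\mathbf P_1$, deduces integrability, and then applies [Hö07].

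We give short direct proofs of the three theorems, and correct one clause of the first.

**Theorem A.** *Let $X$ be a projective manifold with $T_X=L\oplus V$, where $L$ has rank one. Then $\tilde X$ splits diagonally, unless $X$ is a $\mathbf P_1$-bundle over a manifold $Z$ with $L=T_{X/Z}$ and $V$ is not integrable.*

For threefolds with $\kappa=-\infty$ this is the dichotomy of [CP01, 2.10], and no blow-ups occur. That theorem also asserts that in the exceptional case $\tilde X$ is still a product in some way. **This assertion is false**; Section 5 gives a counterexample. Everything else in the three theorems is proved in Sections 0–4, which do not depend on Section 5.

**Theorem B.** *Let $X$ be a smooth projective threefold with $K_X$ big and nef and $T_X=L\oplus V$, where $L$ has rank one. Let $\phi:X\to Y$ be its canonical model. Then $\tilde Y\simeq\Delta\times S$, where $\Delta$ is the unit disc and $S$ is a surface with at most rational double points. If $g:\hat S\to S$ is the minimal resolution, then $\tilde X\simeq\Delta\times\hat S$ diagonally, and $\phi$ lifts to $\mathrm{id}\times g$.*

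Both theorems are governed by the sign of $\deg L$. If $\deg L\le0$, one scalar elliptic equation and one integration by parts give the integrability of $V$ and the product structure together. If $\deg L>0$, the leaves of $L$ are rational by the theorem of Bogomolov and McQuillan. No singular metrics, leafwise uniformisation or Monge–Ampère equations are needed.

**Theorem C.** *Let $X$ be a Fano manifold of any dimension with $T_X=E_1\oplus E_2$. Then $X\simeq Z_1\times Z_2$ diagonally.*

In [CP01] this requires $\dim X\le5$ or a hypothesis on standard rational curves. Our observation is that a rational curve tangent to neither summand moves with two points fixed, and therefore breaks. The rest is textbook Mori theory on $X$ itself. We need no birational models, no global map from $\mathbf P_1\times\mathbf P_1$, and no algebraicity theorem for foliations.

## 0. Conventions and basic tools

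**0.1 Notation.** Manifolds are connected and summands have positive rank. If $T_X=E\oplus E'$, we identify $E^*$ with the annihilator of $E'$ in $\Omega^1_X$. A curve is *tangent to $E$* if the derivative of its normalisation takes values in $E$.

The following lemma is due to Beauville [Be00].

**0.2 Lemma.** *Let $X$ be compact Kähler, $T_X=E\oplus E'$ and $r=\operatorname{rk}E$. Then $c_1(E)^{r+1}=0$, and $c_1(E)\cdot C=0$ for every curve $C$ tangent to $E'$.*

**Proof.** Let $P$ be the projection onto $E$. For local sections $v$ of $E'$ and $e$ of $E$, put $\nabla_ve=P[v,e]$. This is a holomorphic connection on $E$ in the directions of $E'$, and it induces one on $\det E$.

Take local frames $e_j=g_{jk}e_k$ of $\det E$ and write $\nabla e_j=\alpha_je_j$. Then $d\log g_{jk}|_{E'}=\alpha_j-\alpha_k$. Hence $c_1(E)$ lies in the summand $H^1(X,E^*)$ of $H^1(X,\Omega^1_X)$. Both claims follow, since $\bigwedge^{r+1}E^*=0$ and forms in $E^*$ pull back to zero on $C$. ∎

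We also use the classical theorems of Reeb and Ehresmann [CL85, Ch. IV, V].

**0.3 Theorem.** *Let $X$ be a compact complex manifold and $E\subset T_X$ an integrable subbundle whose leaves are compact and simply connected.*

1. *The leaves are the fibers of a holomorphic submersion $X\to Z$.*
2. *If $T_X=E\oplus E'$ with $E'$ integrable, then $\tilde X\simeq F\times\tilde Z$ diagonally, where $F$ is a leaf.*

## 1. Line summands of non-positive degree

**1.1 Theorem.** *Let $(X,\omega)$ be a compact Kähler $n$-fold with $T_X=L\oplus V$, where $L$ has rank one and $\deg L:=c_1(L)\cdot[\omega]^{n-1}\le0$. Then $\tilde X\simeq D\times M$ diagonally, with $D=\Delta$ if $\deg L<0$ and $D=\mathbf C$ if $\deg L=0$.*

Equation (1) below is a scalar case of the Higgs bundle equation in Simpson's uniformisation method [Si88], which Beauville [Be00] applied to sums of line bundles. Identity (2) is the one behind Demailly's integrability theorem [Dem02]. Invariant transverse metrics are also used in [BPT06].

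**Proof.** Let $h$ be a smooth metric on $L$. In a local holomorphic frame $e$, put $\varphi=\log|e|_h^2$ and write the projection $T_X\to L$ as $\theta\otimes e$. Set
$$\sigma=i\partial\bar\partial\varphi,\qquad \eta=ie^{\varphi}\theta\wedge\bar\theta,\qquad \tau=d\theta+\partial\varphi\wedge\theta .$$
The forms $\sigma$, $\eta$ and $\tau\otimes e$ are globally defined. Moreover $[\sigma]=-2\pi c_1(L)$ and $\eta^2=0$. Let $\varepsilon=1$ if $\deg L<0$, and $\varepsilon=0$ otherwise.

(a) *We can choose $h$ so that*
$$\Lambda_\omega(\sigma-\varepsilon\eta)=0. \tag{1}$$
By Hodge theory there is a metric $h_0$ for which $\Lambda_\omega\sigma_0$ is a constant $c$. If $\deg L=0$, then $c=0$ and we are done. Otherwise $c>0$, and for $h=e^uh_0$ the equation reads
$$\Lambda_\omega i\partial\bar\partial u=ke^u-c,\qquad k=\Lambda_\omega\eta_0 .$$
Since $\theta$ has no zeros, $k>0$. So the constants $\log(c/\max k)\le\log(c/\min k)$ are a subsolution and a supersolution. There is a smooth solution between them [KW74, §9].

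(b) *For this metric, $\sigma=\varepsilon\eta$ and $\tau=0$.* Computing at a point, in a frame with $\varphi=0$ and $d\varphi=0$ there, we find
$$i\partial\bar\partial\eta=\sigma\wedge\eta+e^\varphi\tau\wedge\bar\tau .$$
As $\tau$ has type $(2,0)$, Stokes' theorem gives
$$-\int_X\sigma\wedge\eta\wedge\omega^{n-2}=\int_Xe^\varphi\tau\wedge\bar\tau\wedge\omega^{n-2}=:\|\tau\|^2\ge0. \tag{2}$$
Now $c_1(L)^2=0$ by (0.2), and $\eta^2=0$. Therefore
$$\int_X(\sigma-\varepsilon\eta)^2\wedge\omega^{n-2}=2\varepsilon\|\tau\|^2\ge0 .$$
By (1), $\sigma-\varepsilon\eta$ is a primitive real $(1,1)$-form. So the integrand is a negative constant times $|\sigma-\varepsilon\eta|^2\omega^n$. Hence $\sigma=\varepsilon\eta$, and then (2) gives $\tau=0$.

(c) *The product.* From $\tau=0$ we get $\theta\wedge d\theta=0$. So $V$ is integrable, and we may choose local frames with $\theta=dz$. The equations of (b) then say that $\varphi$ depends only on $z$ and that $\varphi_{z\bar z}=\varepsilon e^\varphi$. Thus $e^\varphi|dz|^2$ has constant curvature $-2\varepsilon$.

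Give $D$ the complete metric of this curvature. Locally $e^\varphi|dz|^2$ is its pull-back by a holomorphic submersion to $D$, unique up to an isometry of $D$. By monodromy, one such germ continues to a submersion $\delta:\tilde X\to D$. It has $\ker d\delta=V$ and is a local isometry on every leaf of $L$.

These leaves are complete for $h$, because $X$ is compact. So each of them covers $D$, and hence maps isomorphically onto $D$. Put $M=\delta^{-1}(0)$, and send $(t,x)\in D\times M$ to the point over $t$ on the leaf through $x$. This is a holomorphic bijection $D\times M\to\tilde X$ taking the two factor directions to $L$ and $V$. ∎

## 2. Projective bundles and uniruled threefolds

For positive degree we use the theorem of Bogomolov and McQuillan [BM16], in the form [KST07, Theorem 2].

**2.1 Theorem.** *If an integrable subbundle of the tangent bundle of a projective manifold is ample on some complete curve, then all its leaves are rationally connected projective submanifolds.*

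**2.2 Proof of Theorem A.** Let $H$ be very ample and $n=\dim X$. If $L\cdot H^{n-1}\le0$, apply (1.1).

Otherwise $L$ is ample on a general complete intersection curve. It is integrable because it has rank one, so by (2.1) every leaf is a $\mathbf P_1$. By (0.3), the leaves are the fibers of a $\mathbf P_1$-bundle $X\to Z$, and $\tilde X$ splits diagonally if $V$ is integrable. ∎

## 3. Fano manifolds

Let $T_X=E_1\oplus E_2$, and put $r_i=\operatorname{rk}E_i$ and $L_i=\det E_i$.

We recall bend-and-break [Deb01, Prop. 3.2]. Let $f:\mathbf P_1\to X$ be non-constant, with $X$ projective. Suppose that the space of morphisms agreeing with $f$ at $0$ and $\infty$ has dimension at least two at $f$. Then $f_*\mathbf P_1$ is numerically equivalent to a sum of at least two rational curves, counted with multiplicity.

**3.1 Lemma.** *If $X$ is projective, every rational curve in $X$ is numerically equivalent to a sum of rational curves, each tangent to $E_1$ or to $E_2$.*

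The Cauchy problem in the proof is, up to a change of variables, the one solved formally in [OA26b]. We need it only for small time.

**Proof.** Let $f:\mathbf P_1\to X$ be the normalisation of a curve tangent to neither summand, with $f(0)\ne f(\infty)$. Let $v=t\,\partial/\partial t$, and let $P$ be the projection onto $E_1$. Consider the equation
$$\frac{\partial f_s}{\partial s}=P\,df_s(v),\qquad f_0=f .$$
In local coordinates it has the form $\partial_sF=A(t,F)\,\partial_tF$ with a holomorphic matrix $A$. By Cauchy–Kovalevskaya it has a unique holomorphic solution near each point of $\{0\}\times\mathbf P_1$. By uniqueness and compactness, these solutions glue to maps $f_s:\mathbf P_1\to X$ for small $s$. Since $v$ vanishes at $0$ and $\infty$, the points $f_s(0)$ and $f_s(\infty)$ do not move.

The family of maps $t\mapsto f_s(e^\lambda t)$ has partial derivatives $P\,df(v)$ and $df(v)$ at $s=\lambda=0$. These are linearly independent, because neither $P\,df(v)$ nor $(1-P)\,df(v)$ vanishes identically. So bend-and-break replaces our curve by rational curves of smaller degree, and we conclude by induction on the degree. ∎

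**3.2 Proof of Theorem C.** Once the $L_i$ are known to be nef, the outline is that of [CP01, 3.3], and we finish with (0.3) as in [Hö07]. The cone theorem, the base point free theorem and the simple connectedness of Fano manifolds can be found in [Deb01].

(a) By the cone theorem, $\overline{NE}(X)$ is generated by finitely many rational curves. By (3.1) we may take each of them tangent to a summand. If $C$ is tangent to $E_1$, then (0.2) gives $L_2\cdot C=0$, so $L_1\cdot C=-K_X\cdot C>0$. The same holds with the indices exchanged. Hence $L_1$ and $L_2$ are nef.

By the base point free theorem, $L_i$ is the pull-back of an ample line bundle under a surjection $\psi_i:X\to Z_i$ with connected fibers. By (0.2), $\dim Z_i\le r_i$. Since $L_1+L_2=-K_X$ is ample, $(\psi_1,\psi_2)$ is finite. So $\dim Z_i=r_i$, and every fiber of $\psi_1$ has dimension $r_2$.

(b) Let $F$ be a general fiber of $\psi_1$. Its normal bundle $N$ is trivial of rank $r_1$, so $F$ is Fano. By Kodaira vanishing and Hodge symmetry, $H^0(F,\Omega_F^j)=0$ for $j>0$. The bundle $\Omega_X^{r_1}|_F$ has a filtration with quotients $\Omega_F^j\otimes\bigwedge^{r_1-j}N^*$. Therefore all its global sections lie in $\det N^*$.

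The line subbundle $\det E_1^*|_F$ is trivial, so it equals $\det N^*$. This means $E_1^*|_F=N^*$, that is, $E_2|_F=T_F$. Thus $E_2$ is integrable and $\psi_1$ is constant along its leaves, first on a dense open set and hence everywhere. By symmetry $E_1$ is integrable too.

(c) Every fiber of $\psi_1$ is a connected analytic set of dimension $r_2$ and a union of leaves of $E_2$. Hence it is a single leaf. So every leaf $F$ is compact, and $-K_F=L_2|_F=-K_X|_F$ is ample. The leaves and $X$ itself are therefore simply connected, and (0.3) shows that $X$ is a diagonal product. Its projections have the same fibers as the $\psi_i$, so the factors are the normal varieties $Z_i$. ∎

## 4. The case $\kappa(X)=3$

We use one general fact: a resolution of a variety with log terminal singularities induces an isomorphism of fundamental groups [Ta03].

**4.1 Proof of Theorem B.** By (0.2), $L^2=0$ and $(\det V)^3=0$. Hence
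$$0=(K_X+L)^3=K_X^3+3K_X^2\cdot L ,$$
so $L\cdot K_X^2<0$. Thus $L$ has negative degree for the Kähler class $K_X+tH$, with $H$ ample and $t>0$ small. By (1.1), $\tilde X\simeq\Delta\times\hat S$ diagonally, for some smooth surface $\hat S$.

Since $Y$ has canonical singularities, $\pi_1(X)=\pi_1(Y)$. So $\phi$ lifts to a proper bimeromorphic map $\tilde\phi:\tilde X\to\tilde Y$. Its fibers are connected and projective, and it contracts exactly the compact curves of canonical degree zero.

Every compact irreducible curve in $\Delta\times\hat S$ has the form $\{t\}\times C$. Its canonical degree $K_{\hat S}\cdot C$ does not depend on $t$. Let $g:\hat S\to S$ be the Stein factorisation of $\tilde\phi|_{\{0\}\times\hat S}$. It follows that $\tilde\phi$ and $\mathrm{id}\times g$ have the same fibers. In particular $g$ is bimeromorphic. Both maps are proper modifications of normal spaces, so $\tilde Y\simeq\Delta\times S$ and $\tilde\phi=\mathrm{id}\times g$.

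An irreducible curve $C$ contracted by $g$ has $C^2<0$ and $K_{\hat S}\cdot C=0$. By adjunction it is a smooth rational $(-2)$-curve. Hence $S$ has at most rational double points, and $g$ is its minimal resolution. ∎

## 5. A threefold whose universal cover does not split

The treatment of the exceptional case in [CP01] rests on (2.6) there, whose proof takes a flat bundle on a curve to be nef. This fails for the non-split extension of $K^{-1/2}$ by $K^{1/2}$ in genus at least two. The conclusion fails as well.

**5.1 Proposition.** *There is a $\mathbf P_1$-bundle $X\to Z$ over a smooth projective surface such that $T_X=T_{X/Z}\oplus V$, but $\tilde X$ is not a product of manifolds of positive dimension.*

**Proof. (5.1.1) The surface.** Let $C$ be the smooth projective curve $z^4=s^4-1$, of genus three, and let $x$ be a coordinate on $\mathbf P_1$. Put
$$A=s^4x^4,\qquad B=x^4,\qquad \zeta=zx,\qquad\text{so that }\zeta^4=A-B .$$
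Blow up $C\times\mathbf P_1$ at the points where $(s,x)=(0,\infty)$ or $(\infty,0)$, and take the normal double cover
$$y^2=(A-1)(B-1).$$
It is branched along the eight sections $x=i^k$ and $sx=i^k$. These meet only over $z=0$, where the cover has $A_7$-points $y^2=v(v+\zeta^4)$, with $v=B-1$. Let $Z$ be the minimal resolution, and let $F$ be a general fiber of $Z\to C$. It has genus three.

*The map $\pi_1(F)\to\pi_1(Z)$ is trivial.* We may check this on a fiber with $1/s=2$, whose branch points are $i^k$ and $2i^k$. The segments $[2i^k,i^k]$ and $[2i^k,i^{k+1}]$ form an embedded octagon, and each lifts to a loop in the fiber.

Move $1/s$ in a straight line to $1$, respectively to $i$. The corresponding loops shrink into $A_7$-points. They are therefore null-homotopic in $Z$, since a chain of rational curves has a simply connected neighborhood. Finally, seven sides of the octagon lift to a chain of loops whose complement consists of two discs. So these loops generate the fundamental group of the fiber.

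**(5.1.2) The bundle and the splitting.** Define on $Z$
$$\beta=\frac{ds}s,\qquad \nu=\frac{s^4+1}{s^4-1},\qquad \rho=\frac{AB}{y\zeta^3},\qquad b=\frac{AB}{\zeta^6}\,\beta-\frac{dy}{4\zeta^3},$$
$$a=\frac{(A-1)\,dB-(B-1)\,dA}{4y\zeta^3}=\frac{d\zeta}{y}-\rho\beta=\frac{d\zeta-x^5dz}{y}.$$
Note that $\beta=z^3dz/s^4$ and $dz/z=\frac12(1+\nu)\beta$. On $Z\times\mathbf P_1$, with fiber coordinate $q$, consider
$$\Theta=dq+\Big(q^2+\tfrac32\nu q+\tfrac5{16}\Big)\beta+2qa+b .$$
For each prime divisor $D\subset Z$ we give a substitution $q=gp+h$, with $g,h\in\mathbf C(Z)$, such that
$$\Theta/g=dp+\alpha_2p^2+\alpha_1p+\alpha_0$$
and the forms $\alpha_j$ have no pole along $D$. We write $\equiv$ for equality modulo forms with no pole along $D$.

(a) *$D$ meets the set where $s\ne0,\infty$ and $x\neq\infty$.* Put $q=p/z^3$. Then
$$\alpha_2=\frac{dz}{s^4},\qquad \alpha_1=2a-\tfrac32\beta,\qquad \alpha_0=\tfrac5{16}z^3\beta+x^2dz-\frac{dy}{4x^3}.$$
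The form $dy/x^3$ is regular along $x=0$, since $x^4$ divides $y^2-1$. The last expression for $a$ is regular off $y=0$, and the first is regular at the general points of $y=0$. This leaves only the curves over the $A_7$-points. There we use that holomorphic forms on the smooth part of a quotient singularity extend to its resolution [St77, 1.11].

(b) *$D$ lies over $s=0$.* Put $q=sp+\frac14$. Since $\nu=-1+O(s^4)$, we get $\alpha_2=ds$, $\alpha_1\equiv2a$ and $\alpha_0\equiv(b+\frac12a)/s$. Here
$$b+\tfrac12a=\frac{AB}{\zeta^6}\,\beta-\frac{(B-1)\,dA}{4y\zeta^3}.$$
Along $D$ the function $s$ has order one, and $(A,B,\zeta,y)$ have orders $(4,0,0,0)$ or $(0,-4,-1,-2)$. In both cases $a$ is regular and both terms on the right vanish along $D$.

(c) *$D$ lies over $s=\infty$.* Put $q=p/s-\frac14$. Then $\alpha_2=ds/s^2$, $\alpha_1\equiv2a$ and $\alpha_0\equiv s(b-\frac12a)$, where
$$b-\tfrac12a=\frac{AB}{\zeta^6}\,\beta-\frac{(A-1)\,dB}{4y\zeta^3}.$$
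The count of orders is that of (b), with $A$ and $B$ exchanged.

(d) *$D$ is one of the two sections over $x=\infty$.* Put $q=p+\rho$. Along $D$,
$$y=\pm s^2x^4\big(1+O(x^{-4})\big),\qquad \rho=\pm s^2z^{-3}x\big(1+O(x^{-4})\big),$$
and $d\zeta/y$ vanishes to order two. So $\alpha_2=\beta$ and $\alpha_1=\frac32\nu\beta+2\,d\zeta/y$ are regular. Further,
$$\alpha_0=\tfrac5{16}\beta+2\rho\,\frac{d\zeta}y+\Big(\frac{AB}{\zeta^6}-\rho^2\Big)\beta+\Big(d\rho+\tfrac32\nu\rho\beta-\frac{dy}{4\zeta^3}\Big).$$
The first three terms are regular. The last is $\equiv\rho\big(\frac32(1+\nu)\beta-3\,dz/z\big)=0$.

These substitutions prescribe a lattice in $\mathbf C(Z)^2$ along every $D$, and it is the standard one for all but finitely many $D$. The lattices define a reflexive sheaf of rank two, which is locally free because $Z$ is a smooth surface. Let $X$ be its projectivisation, so that $p$ is a fiber coordinate at the general point of $D$.

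Over the complement of a finite subset of $Z$, the kernel of $\Theta$ is a complement $V$ to $T_{X/Z}$. In a local trivialisation of $X$, the coefficients $\alpha_j$ extend over the missing points by Hartogs' theorem. Hence $T_X=T_{X/Z}\oplus V$.

**(5.1.3) The restriction $X_F\to F$ is not trivial.** Its fiber coordinate is $q$ over $x\ne\infty$, and $q-\rho$ near the two points at infinity. So the section $q=\infty$ has trivial normal bundle. If $X_F$ were trivial, this section would be constant, and there would be a section disjoint from it.

That section would be a rational function $q$ on $F$, regular for $x\ne\infty$, with $q-\rho$ regular at infinity. The form $x^2dx/y$ is holomorphic on $F$. So $q\,x^2dx/y$ would have exactly two poles, each with residue $-z^{-3}$. This contradicts the residue theorem.

**(5.1.4) Conclusion.** By (5.1.1), $X_F$ lifts to a compact surface in $\tilde X$. Suppose $\tilde X=R\times M$, with $R$ a curve and $M$ a surface. Both factors are simply connected.

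If $R$ is not compact, then $X_F$ lies in a slice $\{r\}\times M$ and so equals it. This is impossible, as $\pi_1(X_F)\neq1$.

So $R=\mathbf P_1$. Since $C$ and $F$ have genus three, every rational curve meeting $X_F$ is a fiber of $X_F\to F$. These fibers are therefore slices $R\times\{m\}$, and the projection to $R$ trivialises $X_F$. This contradicts (5.1.3). ∎
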